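\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\Relint}{\operatorname{Relint}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{Span}}
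\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title[Euler--Maclaurin formulae beyond simple polytopes]{Cohomological characteristic classes\\ and Euler--Maclaurin formulae\\ beyond simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a simple lattice polytope, a lattice sum can be computed by applying one differential operator to the integral over a dilated polytope. The operator is Poincar\'e dual to an equivariant characteristic class of the toric variety. We study when such an operator exists for a polytope which is not simple.

For the \emph{Hirzebruch class} at any fixed parameter $y\ne0$, we prove that the operator exists if and only if the polytope is simple. The same holds for the intersection cohomology weights when $y\ne0,1$. For \emph{arbitrary equivariant coherent sheaf coefficients} we give a necessary and sufficient criterion for a local operator at a vertex. If the localized class is nonzero, it forces the non-orbifold locus near the corresponding fixed point to be empty or of pure codimension three.

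The \emph{Todd class} is exceptional. We classify the $n$-dimensional cones which admit a Todd operator when they have $n+1$ rays or an isolated non-orbifold point. This includes all cones of dimension three. Besides the hypersurfaces in toric orbifolds predicted by Riemann--Roch, there is a second infinite family, in which the operator exists because of a cancellation among sawtooth functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

An Euler--Maclaurin formula expresses the sum of a function over the lattice points of a polytope $P$ in terms of integrals. Its most compact form is due to Khovanskii and Pukhlikov \cite{KP}. One moves the facets of $P$ without changing its normal fan, integrates over the resulting polytope, and applies a constant coefficient differential operator in the displacement variables. Their formula concerns Delzant polytopes. Brion and Vergne \cite{BV1} proved it for simple polytopes by equivariant Riemann--Roch, and Beck, Gunnells and Materov \cite{BGM} gave a version with weights on the faces.

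Cappell, Maxim, Sch\"urmann and Shaneson \cite{CMSS} showed that on a simple polytope there is such a formula for every equivariant coherent sheaf $\cF$ on the toric variety $X_P$. The weighted formula corresponds to the Hirzebruch class. Simplicity enters through Poincar\'e duality, which turns the homology class $\td_*^\bT([\cF])$ into a cohomology class, and hence into an operator.

For other polytopes the known formulae have a different shape. They either deform $P$ into a chosen chamber of simple polytopes \cite{BV2}, or attach an operator to each face with the help of an inner product \cite{BeV}. However, the failure of Poincar\'e duality does not prevent a particular class from being dual to a cohomology class. For instance, the Todd class of a local complete intersection always is \cite{BFM}. Non-equivariant questions of this kind appear in \cite{FS} and in Kurano's work on Roberts rings \cite{K}. The purpose of this paper is to find out how far the formulae of \cite{CMSS} extend.

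We now fix some notation and describe the results.

\subsection{Dilation formulae}
Let $M$ be a lattice of rank $n$, with dual lattice $N$ and torus $\bT$. Let
\[
P=\{m\in M_\bR\mid \langle m,u_\rho\rangle+c_\rho\ge0,\ \rho\in\Sigma(1)\}
\]
be a full-dimensional lattice polytope, with normal fan $\Sigma$, toric variety $X$ and ample divisor $D$. Replacing $c_\rho$ by $c_\rho+h_\rho$ gives a polytope $P(h)$. Let $\cD\subset\bR^{\Sigma(1)}$ be the space of $\bT$-invariant $\bR$-Cartier divisors. For small $h$, the polytope $P(h)$ has normal fan $\Sigma$ exactly when $h\in\cD$.

\begin{df}\label{dil}
A class $[\cF]\in K_0^\bT(X)\otimes\bC$ \emph{admits a dilation formula} if there is a formal power series $p(\partial_m,\partial_h)$ in the constant vector fields on $M_\bR$ and $\cD$ such that
\begin{equation}\label{EM}
p(\partial_m,\partial_h)\left(\int_{(kP)(h)}f(m)\,dm\right)_{|h=0}
=\sum_{m\in M}\chi\bigl(X,\cO_X(kD)\otimes\cF\bigr)_m\,f(m)
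\end{equation}
for all polynomials $f$ and all integers $k\ge1$. Here $\partial_m$ acts on the integrand, and the subscript $m$ denotes the part of weight $m$.
\end{df}

If $P$ is simple, every class admits a dilation formula \cite[Thm.~1.3]{CMSS}. For the motivic Chern class $mC_y^\bT(X)$, the right-hand side of \eqref{EM} is
\begin{equation}\label{wsum}
\sum_{E\preceq kP}(1+y)^{\dim E}\sum_{m\in\Relint(E)\cap M}f(m).
\end{equation}
Our first result is a converse, valid for each value of the parameter separately.

\begin{thm}\label{A}
Fix a complex number $y\ne0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The polytope $P$ is simple.
\item[(b)] The weighted sum \eqref{wsum} admits a dilation formula.
\item[(c)] The equivariant Hirzebruch class satisfies $T_{y*}^\bT(X)=p\cap[X]_\bT$ for some $p\in\widehat H_\bT^*(X;\bC)$.
\end{enumerate}
If $y\ne0,1$, the same equivalences hold for the intersection cohomology weights and the intersection Hirzebruch class $IT_{y*}^\bT(X)$.
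\end{thm}

\subsection{Arbitrary coefficients}
The obstructions are found at the vertices. Let $C\subset M_\bR$ be a full-dimensional pointed rational cone, and let $W$ be the set of its primitive ray generators. Put
\[
U_C=\Spec\bC[C\cap M],\qquad S(C)=\sum_{m\in C\cap M}e^m,\qquad I(C)=\int_Ce^m\,dm.
\]
We regard $S(C)$ and $I(C)$ as meromorphic functions on $N_\bC$. Then
\begin{equation}\label{adj}
I(C)=(-1)^n\frac{\Adj(C)}{\prod_{w\in W}w},
\end{equation}
where $\Adj(C)$ is homogeneous of degree $|W|-n$. This is Warren's \emph{adjoint polynomial} \cite{Wa}.

Let $\hL$ be the ring of formal power series on $N_\bC$. We call a function \emph{cohomological for $C$} if it belongs to $\hL\cdot I(C)$. For example, $S(C)$ is cohomological exactly when the cone has an Euler--Maclaurin formula with no boundary terms,
\begin{equation}\label{nobd}
\sum_{m\in C\cap M}f(m)=\int_C\bigl(p(\partial_m)f\bigr)(m)\,dm,
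\end{equation}
for $f(m)=e^{\langle m,z\rangle}$ with $z$ small and $-z$ in the interior of the dual cone. We then say that $C$ \emph{admits a Todd operator}.

The Hilbert series of an equivariant coherent sheaf on $U_C$ has the form
\begin{equation}\label{form}
R=\frac{q}{\prod_{w\in W}(1-e^w)},\qquad q\in\bC[M].
\end{equation}
A dilation formula for a sheaf on $X$ forces its Hilbert series at every vertex to be cohomological (Proposition \ref{local}).

\begin{thm}\label{B}
Let $R\ne0$ be as in \eqref{form}.
\begin{enumerate}
\item[(a)] $R$ is cohomological if and only if there are primitive vectors $a_1,\dots,a_c\in M$, where $c=|W|-n$, such that $\Adj(C)$ is proportional to $a_1\cdots a_c$ and $\prod_j(1-e^{a_j})$ divides $q$ in $\bC[M]$.
\item[(b)] If $R$ is cohomological, the non-orbifold locus of $U_C$ is empty or of pure codimension three. The transversal cone along each of its components has exactly four rays.
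\end{enumerate}
\end{thm}

\subsection{The Todd class}
Theorem \ref{B} singles out the cones with $n+1$ rays. For such a cone, the unique linear relation among the ray generators can be written as
\begin{equation}\label{circuit}
a=\sum_{i=1}^{s}\lambda_iw_i=\sum_{j=1}^{t}\mu_jw'_j,\qquad \lambda_i,\mu_j>0,\quad s,t\ge2,
\end{equation}
with $a\in M$ primitive. Denote the remaining generators, if any, by $w''_l$. The facets not containing $a$ are the facets $F_{ij}$ obtained by omitting $w_i$ and $w'_j$. Let $\nu_{ij}\in N_\bQ$ be the normal of $F_{ij}$ with $\langle a,\nu_{ij}\rangle=1$, and put
\[
\theta_{ij}=\nu_{ij}\bmod N\ \in N_\bQ/N.
\]

\begin{thm}\label{C}
A cone with $n+1$ rays admits a Todd operator if and only if one of the following holds.
\begin{enumerate}
\item[(I)] The matrix $(\theta_{ij})$ has all its rows equal, or all its columns equal.
\item[(II)] After deleting repeated rows and columns, this matrix is
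\[
\begin{pmatrix}\theta&k\theta\\-k\theta&-\theta\end{pmatrix},
\]
where $\theta$ has order $r$, $\gcd(k,r)=1$ and $k\not\equiv\pm1\pmod r$.
\end{enumerate}
Moreover, \textup{(I)} holds if and only if $U_C$ is cut out by one binomial equation in a simplicial affine toric variety.
\end{thm}

Family (I) is what the Riemann--Roch formula for a hypersurface predicts. Family (II) is not of this kind, and it occurs in every dimension $n\ge3$. An example is the cone over the lattice parallelogram with vertices $\pm(5,-1)$ and $\pm(5,-3)$.

\begin{cor}\label{D}
Assume that $U_C$ is an orbifold away from its fixed point, which is automatic for $n\le3$. Then $C$ admits a Todd operator if and only if either $C$ is simplicial, or $n=3$ and $C$ has four rays and is of type \textup{(I)} or \textup{(II)}.

For an arbitrary cone which admits a Todd operator, the transversal cone along each component of the non-orbifold locus is three-dimensional and of type \textup{(I)} or \textup{(II)}.
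\end{cor}

Our results fall short of a geometric classification of all cones with a Todd operator. When there are at least $n+2$ rays and the non-orbifold locus has positive dimension, we obtain only the algebraic criterion of Theorem \ref{B}(a) and the necessary conditions of Corollary \ref{D}.

\section{Preliminaries}\label{prelim}

In Subsection \ref{ss:loc} we reduce the global questions to questions about cones. In Subsection \ref{ss:res} we show that the resulting conditions pass to transversal cones.

\subsection{Localization at the vertices}\label{ss:loc}
For a vertex $v$ of $P$, let $C_v$ be the cone generated by $P-v$, and let $x_v\in X$ be the corresponding fixed point. Let $S_v(\cF)$ be the Hilbert series of $\cF$ on $U_{C_v}$. It has the form \eqref{form}, because $\bC[C_v\cap M]$ is finite over the subring generated by the ray generators.

We use the identification of $M$ with $H^2_\bT(pt)$ chosen in \cite{CMSS}. By \cite[Prop.~1.2]{CMSS}, the localization of $\td_*^\bT([\cF])$ at $x_v$ is $S_v(\cF)$. Taking the term of lowest degree for $\cF=\cO_X$ shows that the localization of $[X]_\bT$ is $I(C_v)$.

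The localized Hirzebruch class is $S_y(C_v)$, where
\[
S_y(C)=\sum_{E\preceq C}(1+y)^{\dim E}\,S(\Relint E);
\]
see \cite{We} and \cite[Sect.~4]{CMSS}. For a face $E$, write $C/E$ for the image of $C$ modulo $\Span(E)$, with the quotient lattice. This is the transversal cone along the orbit of $E$. Let $g_E$ be Stanley's $g$-polynomial of a cross-section of the cone dual to $C/E$. The intersection cohomology weights are $g_E(-y)(1+y)^{\dim E}$, and the corresponding localized class is
\[
IS_y(C)=\sum_{E\preceq C}g_E(-y)(1+y)^{\dim E}\,S(\Relint E);
\]
see \cite{BGM,MS}. We need only that $g_E$ depends on $C/E$ alone and has nonnegative coefficients and constant term $1$. It equals $1$ if $C/E$ is simplicial, and $g_E(x)=1+x$ if $C/E$ is a cone over a quadrilateral.

\begin{prop}\label{local}
Assume that $[\cF]$ admits a dilation formula, or that $\td_*^\bT([\cF])=p\cap[X]_\bT$ for some $p\in\widehat H^*_\bT(X;\bC)$. Then $S_v(\cF)$ is cohomological for $C_v$ at every vertex $v$.
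\end{prop}

\begin{proof}
In the second case, the projection formula gives $S_v(\cF)=p|_{x_v}\cdot I(C_v)$.

In the first case, for small $h\in\cD$ the vertices of $(kP)(h)$ are $kv+L_v(h)$, for linear maps $L_v\colon\cD\to M_\bR$. Brion's formula \cite{Br} reads
\[
\int_{(kP)(h)}e^m\,dm=\sum_ve^{kv+L_v(h)}\,I(C_v).
\]
Apply \eqref{EM} to $f(m)=\langle m,z\rangle^j/j!$ and sum over $j\ge0$. The left-hand side becomes $\sum_ve^{kv}p_vI(C_v)$, where $p_v\in\hL$ is obtained from $p$ by a linear substitution which does not depend on $k$. By localization in $K$-theory \cite{BV1}, the right-hand side becomes $\sum_ve^{kv}S_v(\cF)$. Hence
\[
\sum_v(e^v)^k\bigl(S_v(\cF)-p_vI(C_v)\bigr)=0\qquad\text{for all }k\ge1
\]
in the fraction field of $\hL$. The elements $e^v$ are distinct and nonzero, so the Vandermonde determinant shows that each bracket vanishes.
\end{proof}

\subsection{Residues along a ray}\label{ss:res}
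For a simplicial cone $\tau$ generated by lattice vectors $w_1,\dots,w_d$, we have
\begin{equation}\label{simp}
S(\Relint\tau)=\frac{\sum_{m\in\Pi\cap M}e^m}{\prod_i(1-e^{w_i})},
\qquad \Pi=\sum_i(0,1]\,w_i.
\end{equation}
Every face of $C$ can be triangulated without new rays. Thus $S_y(C)$ and $IS_y(C)$ have the form \eqref{form}.

\begin{lem}\label{res}
Let $w\in W$ and $E\preceq C$. The restriction of $(1-e^w)S(\Relint E)$ to the hyperplane $w=0$ equals $S(\Relint(E/w))$ if $w\in E$, and equals zero otherwise. Moreover,
\begin{equation}\label{resI}
\bigl(-w\,I(C)\bigr)\big|_{w=0}=I(C/w).
\end{equation}
In particular, no $w\in W$ divides $\Adj(C)$.
\end{lem}

\begin{proof}
If $w\notin E$, then $S(\Relint E)$ has no pole along $w=0$. If $w\in E$, triangulate the facets of $E$ not containing $w$, compatibly and without new rays, and join them to $w$. The cones $\tau\ni w$ of the resulting triangulation project to a triangulation of $E/w$. Such a cone meets $\Relint E$ exactly when its image meets $\Relint(E/w)$.

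For $\tau\ni w$, the lattice points of $\Pi$ in \eqref{simp} map bijectively to the lattice points of the projected parallelepiped, since $w$ is primitive. So $\tau$ contributes $S(\Relint(\tau/w))$. The cones not containing $w$ contribute zero. This proves the first assertion. Summing it over all $E$ and taking terms of lowest degree gives \eqref{resI}.
\end{proof}

\begin{cor}\label{inherit}
Let $y\ne-1$. If $S_y(C)$ is cohomological, then so is $S_y(C/E)$ for every face $E$. The same holds for $IS_y$.
\end{cor}

\begin{proof}
Multiply the identity $S_y(C)=p\,I(C)$ by $1-e^w$ and restrict to $w=0$. By Lemma \ref{res},
\[
(1+y)\,S_y(C/w)=p|_{w=0}\cdot I(C/w).
\]
Now iterate. The argument for $IS_y$ is the same, because $g_E$ depends only on $C/E$.
\end{proof}

\section{Cohomological classes with arbitrary coefficients}\label{sec:B}

In this section we prove Theorem \ref{B}. Subsection \ref{ss:div} shows that a nonzero cohomological Hilbert series forces the adjoint to split into rational linear factors. Subsection \ref{ss:pure} derives the geometric consequences of this splitting.

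\subsection{The divisibility criterion}\label{ss:div}
We view $\bC[M]$ as a subring of $\hL$ by expanding the exponentials.

\begin{lem}\label{expo}
Let $0\ne q\in\bC[M]$, and let $\phi$ be an irreducible homogeneous polynomial on $N_\bC$ which divides $q$ in $\hL$. Then $\phi$ is proportional to a primitive vector $a\in M$, and $1-e^a$ divides $q$ in $\bC[M]$.
\end{lem}

\begin{proof}
Write $q=\sum q_me^m$. If $\phi(z)=0$, then $\phi$ vanishes on the line through $z$, so
\[
\sum_mq_me^{x\langle m,z\rangle}=0\quad\text{in }\bC[[x]].
\]
Exponentials with distinct exponents are linearly independent. Hence $\langle m-m',z\rangle=0$ for two distinct elements $m,m'$ of the support of $q$. The irreducible hypersurface $\phi=0$ therefore lies in a finite union of rational hyperplanes, and so it is one of them. Write it as $a=0$ with $a$ primitive.

Choose a splitting $M=\bZ a\oplus M'$, and write $q=q_0+(1-e^a)q_1$ with $q_0\in\bC[M']$. Restriction to $a=0$ gives $q_0=0$.
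\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)}]
For $0\ne m\in M$, the series $(1-e^m)/m$ is a unit of $\hL$. By \eqref{adj} and \eqref{form}, $R$ is therefore cohomological if and only if $\Adj(C)$ divides $q$ in $\hL$. The stated condition clearly implies this. For the converse, apply Lemma \ref{expo} to an irreducible factor of $\Adj(C)$, cancel $a$ from the adjoint and $1-e^a$ from $q$, and repeat.
\end{proof}

\subsection{Purity of the non-orbifold locus}\label{ss:pure}
Two rays of a cone are called \emph{adjacent} if they generate a two-dimensional face.

\begin{prop}\label{pure}
Assume that $\Adj(C)$ is a product of real linear forms. Let $E$ be maximal among the faces for which $C/E$ is not simplicial. Then $C/E$ is three-dimensional and has four rays.
\end{prop}

\begin{proof}
By \eqref{resI}, the hypothesis passes to $C/E$. So we may assume that $C$ is not simplicial, while $C/w$ is simplicial for every $w\in W$. A cross-section of $C$ is then a simple polytope which is not a simplex. Write $\Adj(C)=a_1\cdots a_c$, where $c\ge1$. By Lemma \ref{res}, no $a_j$ is proportional to a ray.

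Fix $w\in W$. Up to a constant, $I(C/w)$ is the reciprocal of the product of the rays adjacent to $w$. So \eqref{resI} gives
\[
a_1\cdots a_c\equiv\kappa\prod_{w'\ne w\text{ not adjacent to }w}w'\pmod w,\qquad\kappa\ne0.
\]
Unique factorization modulo $w$ has two consequences.
\begin{enumerate}
\item[(i)] For all $j$ and $w$, there is a ray $w'\ne w$, not adjacent to $w$, with $a_j\in\Span(w,w')$.
\item[(ii)] The span of any two non-adjacent rays contains some $a_j$.
\end{enumerate}

We claim that each $a=a_j$ lies in the interior of $C$, up to sign. Suppose that neither $a$ nor $-a$ lies in $C$. Then the image of $C$ modulo $a$ is pointed. The inverse image in $C$ of one of its rays is a face of dimension at most two. If $w$ is a ray of this face, then every ray of $C$ in $\Span(a,w)$ belongs to the face, which contradicts (i).

So we may assume $a\in C$. For any $w$, write $a=\lambda w+\lambda'w'$ as in (i), with $\lambda\lambda'\ne0$. Both coefficients are positive, since $C$ is pointed and $w,w'$ are extremal. Thus the smallest face containing $a$ contains every ray. This proves the claim.

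By the claim and (ii), no proper face contains two non-adjacent rays. If $n\ge4$, all two-dimensional faces of the cross-section are therefore triangles. In a simple polytope any two edges at a vertex span a two-dimensional face, so the neighbors of a vertex are pairwise adjacent. The polytope is then a simplex, which is a contradiction. Hence $n=3$.

Let $w_1,w_2,w_3$ be consecutive rays. By (ii), the plane $\Span(w_1,w_3)$ contains some $a=a_j$, and $w_2$ is the only ray on one side of this plane. Let $w$ be a ray on the other side. Its partner $w'$ from (i) must be $w_2$, so $w\in\Span(a,w_2)$. A plane contains at most two rays of $C$. Hence there is only one such $w$, and $|W|=4$.
\end{proof}

The components of the non-orbifold locus of $U_C$ are the orbit closures of the faces $E$ in Proposition \ref{pure}, and they have codimension $\dim(C/E)$. So Theorem \ref{B}(b) follows from part (a).

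\begin{example}
Let $P$ be the hypersimplex $\{x\in[0,1]^d\mid\sum x_i=b\}$, with $d\ge5$ and $2\le b\le d-2$. Each vertex figure is a product $\Delta_{b-1}\times\Delta_{d-b-1}$ of simplices. So each fixed point is an isolated non-orbifold point of a variety of dimension at least four. By Proposition \ref{local} and Theorem \ref{B}, a class admits a dilation formula only if all its localizations vanish, that is, only if the sums in \eqref{EM} are identically zero.
\end{example}

\section{Weighted Euler--Maclaurin formulae}\label{sec:A}

We now prove Theorem \ref{A}. By the previous sections, the essential case is that of a cone over a quadrilateral. There we compute a limit of the weighted sum along the zero set of the adjoint.

\begin{lem}\label{adjc}
If $C$ has $n+1$ rays, then $\Adj(C)$ is proportional to the vector $a$ of \eqref{circuit}.
\end{lem}

\begin{proof}
The simplicial cones obtained by omitting one of $w_1,\dots,w_s$ triangulate $C$. By Cramer's rule, the absolute values of their determinants are proportional to $\lambda_1,\dots,\lambda_s$. Adding their integrals gives a numerator proportional to $\sum_i\lambda_iw_i=a$.
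\end{proof}

\begin{prop}\label{quad}
Let $C$ be a three-dimensional cone with four rays. If $S_y(C)$ is cohomological, then $y=0$. If $IS_y(C)$ is cohomological, then $y\in\{0,1\}$.
\end{prop}

\begin{proof}
In the notation of \eqref{circuit}, the rays in cyclic order are $w_1,w'_1,w_2,w'_2$. Choose $\xi\in N_\bR$ which vanishes on $a$ and is positive on $w_1$ and $w'_1$. Then $\xi$ is negative on $w_2$ and $w'_2$. By Lemma \ref{adjc}, a cohomological function of the form \eqref{form} vanishes at $x\xi$ for all $x>0$.

Let $x\to+\infty$ in \eqref{simp}, for a simplicial cone $\tau$ generated by rays of $C$. If $\xi$ is positive on all rays of $\tau$, the limit is $(-1)^{\dim\tau}$. Otherwise the limit is zero, because each exponent in the numerator is strictly smaller than the sum of the positive exponents in the denominator.

The interior of $C$ is the union of the relative interiors of two simplicial three-dimensional cones and of the cone generated by $w_1,w_2$. It therefore contributes zero. The only faces which contribute are the apex, the rays $w_1$ and $w'_1$, and the face which these two generate. Thus
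\[
\lim_{x\to\infty}S_y(C)(x\xi)=1-2(1+y)+(1+y)^2=y^2.
\]
For $IS_y(C)$ only the weight of the apex changes, from $1$ to $1-y$. So its limit is $y^2-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $P$ is simple, the two systems of weights coincide. Then (b) holds by \cite[Thm.~1.3]{CMSS}, and (c) holds by Poincar\'e duality.

Conversely, assume (b) or (c). Let $C$ be the cone at a vertex, and let $R$ be $S_y(C)$ or $IS_y(C)$, as the case may be. By Proposition \ref{local}, $R$ is cohomological.

If $y=-1$, then $R$ is a nonzero constant. So $\Adj(C)$ divides $\prod_{w\in W}w$. By Lemma \ref{res} it is constant, and $C$ is simplicial.

If $y\ne-1$, then $R\ne0$, since its term of lowest degree is $(1+y)^nI(C)$. Suppose that $C$ is not simplicial. By Theorem \ref{B}(b), some $C/E$ is a three-dimensional cone with four rays. Its weighted sum is cohomological by Corollary \ref{inherit}. This contradicts Proposition \ref{quad}.
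\end{proof}

\section{Todd operators on non-simplicial cones}\label{sec:C}

In this section $C$ has $n+1$ rays, and we keep the notation of \eqref{circuit}. Subsection \ref{ss:frac} translates the existence of a Todd operator into an identity among fractional parts, and Subsection \ref{ss:saw} solves this identity. Subsection \ref{ss:geom} describes the two resulting families.

The form $\nu_{ij}$ takes the value $1/\lambda_i$ on $w_i$, the value $1/\mu_j$ on $w'_j$, and vanishes on the other rays. Hence
\begin{equation}\label{add}
\nu_{ij}+\nu_{i'j'}=\nu_{ij'}+\nu_{i'j}.
\end{equation}
We regard $\theta_{ij}$ as a homomorphism $M\to\bQ/\bZ$, which factors through $\overline M=M/\bZ a$. Fractional parts are denoted by $\{\cdot\}\in[0,1)$.

\subsection{Reduction to fractional parts}\label{ss:frac}

\begin{prop}\label{frac}
The cone $C$ admits a Todd operator if and only if
\begin{equation}\label{four}
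\{\theta_{ij}(m)\}+\{\theta_{i'j'}(m)\}=\{\theta_{ij'}(m)\}+\{\theta_{i'j}(m)\}
\end{equation}
for all $i,i',j,j'$ and all $m\in M$.
\end{prop}

\begin{proof}
By Lemma \ref{adjc}, we have to decide when $S(C)$ vanishes on the hyperplane $a=0$. A bar will denote reduction modulo $a$. We have
\[
\overline M_\bR=V_1\oplus V_2\oplus V_3,
\]
where the summands are spanned by the $\overline w_i$, the $\overline w'_j$ and the $\overline w''_l$, respectively.

Each $x_1\in V_1$ has a unique lift $\sigma_1(x_1)$ which is a nonnegative combination of the $w_i$ with at least one coefficient zero. Partition $V_1$ into half-open simplicial cones $K_i$, according to the first index $i$ whose coefficient is zero. Define $\sigma_2$ and $K'_j\subset V_2$ in the same way. Let $K''\subset V_3$ be the cone generated by the $\overline w''_l$, with its linear lift $\sigma_3$.

The image of $C$ is $V_1\times V_2\times K''$. Over a point $(x_1,x_2,x_3)\in K_i\times K'_j\times K''$, the fiber of $C$ is the half-line in direction $a$ starting at
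\[
\sigma_1(x_1)+\sigma_2(x_2)+\sigma_3(x_3)\in F_{ij}.
\]
The parameter along this half-line is $\nu_{ij}$. So over $\overline m\in\overline M$, the lattice points have parameters in $\{\theta_{ij}(\overline m)\}+\bZ_{\ge0}$.

Choose lattices $L_b\subset V_b$ such that $L=L_1\oplus L_2\oplus L_3$ has finite index in $\overline M$ and all $\theta_{ij}$ vanish on $L$. Each coset $\gamma\in\overline M/L$ is a product $\gamma_1\times\gamma_2\times\gamma_3$ of cosets. Put
\[
A_i^\gamma=\sum_{x\in\gamma_1\cap K_i}e^{\sigma_1(x)},\qquad
B_j^\gamma=\sum_{x\in\gamma_2\cap K'_j}e^{\sigma_2(x)},\qquad
G^\gamma=\sum_{x\in\gamma_3\cap K''}e^{\sigma_3(x)}.
\]
These meromorphic functions have no pole along $a=0$. The description of the fibers gives
\begin{equation}\label{split}
(1-e^a)\,S(C)=\sum_\gamma G^\gamma\sum_{i,j}A_i^\gamma B_j^\gamma\,e^{\{\theta_{ij}(\gamma)\}a}.
\end{equation}

Now $\sum_i\overline A_i^\gamma$ is the rational function attached to the whole coset $\gamma_1$. It is annihilated by $1-e^l$ for $0\ne l\in L_1$, so it is zero. Similarly $\sum_j\overline B_j^\gamma=0$. Hence $\sum_{i,j}A_i^\gamma B_j^\gamma$ vanishes to order at least two along $a=0$. Dividing \eqref{split} by $a$ and restricting to $a=0$, we get
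\begin{equation}\label{restr}
S(C)\big|_{a=0}=-\sum_\gamma\overline G^\gamma\sum_{i,j}\{\theta_{ij}(\gamma)\}\,\overline A_i^\gamma\,\overline B_j^\gamma .
\end{equation}
The fraction field of $\bC[\overline M]$ is a direct sum, indexed by the cosets $\gamma$, of lines over the fraction field of $\bC[L]$. The terms of \eqref{restr} lie in the corresponding lines, and $\overline G^\gamma\ne0$. So \eqref{restr} vanishes if and only if each inner sum does.

Up to a nonzero factor independent of $i$, the term of lowest degree of $\overline A_i^\gamma$ is
\[
\lambda_i\overline w_i\Big/\prod_{b=1}^s\lambda_b\overline w_b .
\]
The only linear relation among the vectors $\lambda_i\overline w_i$ is that their sum is zero. The same is therefore true of the functions $\overline A_i^\gamma$, and likewise of the $\overline B_j^\gamma$. These two families depend on independent sets of variables. Consequently, the inner sum vanishes exactly when the matrix $(\{\theta_{ij}(\gamma)\})$ is the sum of a function of $i$ and a function of $j$. This is condition \eqref{four}.
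\end{proof}

\subsection{Relations among sawtooth functions}\label{ss:saw}
Let $\saw{x}=\{x\}-\frac12$ for $x\notin\bZ$, and $\saw{x}=0$ for $x\in\bZ$. The next lemma is a form of the argument behind the terminal lemma of White \cite{Wh} and Morrison--Stevens \cite{MoS}; see also \cite{R}. We include the proof, since our characters need not generate a cyclic group.

\begin{lem}\label{indep}
Let $c$ be a finitely supported function on $N_\bQ/N$ such that $\sum_\theta c(\theta)\saw{\theta(m)}=0$ for all $m\in M$. Then $c(-\theta)=c(\theta)$ for all $\theta$.
\end{lem}

\begin{proof}
The sawtooth function is odd, so we may replace $c$ by its odd part. Suppose that this is nonzero, and choose $\theta$ of maximal order $d$ in its support. Recall the finite Fourier expansion
\[
\saw{\theta(m)}=\frac{\sqrt{-1}}{2d}\sum_{j=1}^{d-1}\cot\Bigl(\frac{\pi j}{d}\Bigr)\,e^{2\pi\sqrt{-1}\,j\theta(m)}.
\]
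Let $j$ be a unit modulo $d$. By maximality of $d$, the character $j\theta$ occurs only in the expansions belonging to the elements $u\theta$, with $u$ a unit. Its coefficient must vanish, so
\[
\sum_{u\in(\bZ/d)^\times}c(u\theta)\cot\Bigl(\frac{\pi ju^{-1}}{d}\Bigr)=0.
\]
Multiply by $\psi(j)$, for an odd Dirichlet character $\psi$ modulo $d$, and sum over $j$. By Dirichlet's theorem,
\[
\sum_{j\in(\bZ/d)^\times}\psi(j)\cot\Bigl(\frac{\pi j}{d}\Bigr)=\frac{2d}{\pi}L(1,\psi)\ne0.
\]
Hence $\sum_uc(u\theta)\psi(u)=0$ for every odd $\psi$. The odd function $u\mapsto c(u\theta)$ is therefore zero, which is a contradiction.
\end{proof}

\begin{lem}\label{two}
Four elements $\theta_1,\dots,\theta_4\in N_\bQ/N$ satisfy $\{\theta_1\}+\{\theta_4\}=\{\theta_2\}+\{\theta_3\}$ on $M$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] The pairs $(\theta_1,\theta_4)$ and $(\theta_2,\theta_3)$ agree up to order.
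\item[(b)] $\theta_4=-\theta_1$, $\theta_3=-\theta_2$, and $\theta_1,\theta_2$ generate the same subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\{\theta\}+\{-\theta\}$ is the indicator function of the complement of $\ker\theta$. Two elements have the same kernel exactly when they generate the same subgroup. So if $\theta_4=-\theta_1$ and $\theta_3=-\theta_2$, the identity is equivalent to (b). Clearly (a) also implies it.

Conversely, assume the identity. If all four elements are $2$-torsion, use the formula $\{\theta\}=\frac14\bigl(1-e^{2\pi\sqrt{-1}\,\theta}\bigr)$, which is valid for such elements. Linear independence of characters then gives (a).

Otherwise, take the odd part of the identity and apply Lemma \ref{indep}. The multiset $(\theta_1,\theta_4,-\theta_2,-\theta_3)$ is stable under negation. So its members which are not $2$-torsion form one or two opposite pairs. The sum of all four members is zero, by the identity modulo $\bZ$. Hence in both cases the multiset splits into two opposite pairs. Two of the three possible pairings give (a), and the third gives (b).
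\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{C}]
By Lemma \ref{two}, matrices of type (I) or (II) satisfy \eqref{four}. Conversely, assume \eqref{four}, and delete repeated rows and columns. If only one row or only one column remains, we are in case (I).

Otherwise, by \eqref{add}, any two rows differ by a nonzero constant, and so do any two columns. No $2\times2$ submatrix can then satisfy Lemma \ref{two}(a). Hence $\theta_{i'j'}=-\theta_{ij}$ whenever $i\ne i'$ and $j\ne j'$. A third row or column would now produce two equal entries in one column or row. So the matrix has size $2\times2$, and Lemma \ref{two}(b) gives the form in (II). The condition $k\not\equiv\pm1$ says that its rows and its columns are distinct. We conclude by Proposition \ref{frac}.
\end{proof}

Corollary \ref{D} follows from this assertion, Theorem \ref{B}(b), and Corollary \ref{inherit} with $y=0$. Note that simplicial cones admit a Todd operator by Theorem \ref{B}(a).

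\subsection{The two families}\label{ss:geom}
The following proposition is the last assertion of Theorem \ref{C}. The embedding in its first half is an instance of Altmann's construction of toric deformations from Minkowski decompositions \cite{A}.

\begin{prop}\label{hyp}
The cone $C$ is of type \textup{(I)} if and only if there are a simplicial cone $\wt C$ in a lattice $\wt M$ of rank $n+1$ and elements $b,b'\in\wt C\cap\wt M$, with $M=\wt M/\bZ(b-b')$, such that the projection induces an isomorphism
\[
\bC[\wt C\cap\wt M]\big/(e^b-e^{b'})\simeq\bC[C\cap M].
\]
\end{prop}

\begin{proof}
Assume that the rows of $(\theta_{ij})$ are equal; the other case is symmetric. By \eqref{add}, we have $\nu_{ij}=\alpha_i+\beta_j$, where $\alpha_i=\nu_{i1}-\nu_{11}\in N$ and $\beta_j=\nu_{1j}$. Let $\delta_l$ be the inner normals of the facets containing $a$. In $\wt M=M\oplus\bZ$, put
\[
\wt C=\{(m,x)\mid \alpha_i(m)+x\ge0,\ \ \beta_j(m)-x\ge0,\ \ \delta_l(m)\ge0\}.
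\]
This cone is pointed and full-dimensional, and it is defined by $n+1$ inequalities. So it is simplicial.

Over a lattice point of $C$, the fiber of $\wt C$ is a nonempty interval with integral left endpoint. The map of semigroup rings is therefore onto. Its kernel is spanned by the differences of consecutive lattice points in a fiber. If $(m,x)$ and $(m,x+1)$ lie in $\wt C$, then so does $(m-a,x)$. Hence the kernel is generated by $e^{(a,1)}-e^{(a,0)}$.

Conversely, assume that $\wt C,b,b'$ are given. The $n+1$ rays of $\wt C$ map to the rays of $C$, and $b-b'$ represents the relation \eqref{circuit}. Exchanging $b$ and $b'$ if necessary, we normalize the coordinate forms $\wt\alpha_i,\wt\beta_j$ of the rays over $w_i,w'_j$ by
\[
\wt\alpha_i(b-b')=1,\qquad\wt\beta_j(b-b')=-1.
\]
The hypersurface $e^b=e^{b'}$ contains no toric divisor, so every facet of $\wt C$ contains $b$ or $b'$. Thus $\wt\alpha_i(b)=1$, and all the other coordinates of $b$ vanish. It follows that $b$ maps to $\kappa a$ for an integer $\kappa\ge1$, and that
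\begin{equation}\label{kappa}
\nu_{ij}=\kappa\,(\wt\alpha_i+\wt\beta_j).
\end{equation}

Fix $i,j$ and $m\in\wt M$. Adding a multiple of $b$, we can arrange that $0\le(\wt\alpha_i+\wt\beta_j)(m)<1$. Then add a large multiple of a lattice vector in the relative interior of the face $\wt\alpha_i=\wt\beta_j=0$, so that $m$ maps into $C$. Neither step changes the fractional parts of $\wt\alpha_i(m)$ and $\wt\beta_j(m)$.

The image of $m$ lifts to a lattice point of $\wt C$, which gives $\lfloor\wt\alpha_i(m)\rfloor+\lfloor\wt\beta_j(m)\rfloor\ge0$. Hence
\[
\{\wt\alpha_i(m)\}+\{\wt\beta_j(m)\}<1\qquad\text{for all }m\in\wt M.
\]
Applying this to $m$ and $-m$ shows that one of the two values is an integer. A group is not the union of two proper subgroups, so one of the forms $\wt\alpha_i,\wt\beta_j$ is integral. As this holds for every pair $i,j$, either all $\wt\alpha_i$ or all $\wt\beta_j$ are integral. By \eqref{kappa}, $C$ is of type (I).
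\end{proof}

\begin{example}\label{exotic}
Let $\gcd(k,r)=1$ and $k\not\equiv\pm1\pmod r$. In $M=\bZ^3$, consider
\[
C_{r,k}=\{(x_1,x_2,x_3)\mid rx_3\ge|x_1|,\ \ rx_3\ge|kx_1+rx_2|\}.
\]
Here $a=(0,0,1)$. The two pairs of opposite facets have normals $(\pm\frac1r,0,1)$ and $(\pm\frac kr,\pm1,1)$, with equal signs in the second pair. So $C_{r,k}$ is of type (II), with $\theta=(\frac1r,0,0)$. It satisfies the Euler--Maclaurin formula \eqref{nobd}, although by Proposition \ref{hyp} its toric variety is not a binomial hypersurface in a toric orbifold. The cone $C_{5,2}$ is the one mentioned in the introduction.

Examples exist for all $s,t\ge2$, in dimension $n=s+t-1$. Repeat rows and columns of the matrix in (II) to get an $s\times t$ matrix over $\bQ^{n-1}/\bZ^{n-1}$, and write its entries as sums of a row term and a column term. Choose lifts $\alpha_i,\beta_j\in\bQ^{n-1}$ of these terms such that the $n-1$ vectors $\alpha_i-\alpha_1$ and $\beta_j-\beta_1$, for $i,j\ge2$, are linearly independent. The cone with inner normals $\nu_{ij}=(\alpha_i+\beta_j,1)$ is dual to a cone over a product of two simplices. It has $n+1$ rays and is of type (II).
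\end{example}

\begin{thebibliography}{CMSS}

\bibitem[A]{A} K. Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, T\^ohoku Math. J. 47 (1995).

\bibitem[BFM]{BFM} P. Baum, W. Fulton, R. MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975).

\bibitem[BGM]{BGM} M. Beck, P. Gunnells, E. Materov, \emph{Weighted lattice point sums in lattice polytopes, unifying Dehn--Sommerville and Ehrhart--Macdonald}, Discrete Comput. Geom. 65 (2021).

\bibitem[BeV]{BeV} N. Berline, M. Vergne, \emph{Local Euler--Maclaurin formula for polytopes}, Mosc. Math. J. 7 (2007).

\bibitem[Br]{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[BV1]{BV1} M. Brion, M. Vergne, \emph{An equivariant Riemann--Roch theorem for complete, simplicial toric varieties}, J. Reine Angew. Math. 482 (1997).

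\bibitem[BV2]{BV2} M. Brion, M. Vergne, \emph{Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. 10 (1997).

\bibitem[CMSS]{CMSS} S. E. Cappell, L. Maxim, J. Sch\"urmann, J. L. Shaneson, \emph{Equivariant toric geometry and Euler--Maclaurin formulae}, arXiv preprint (March 2023).

\bibitem[FS]{FS} W. Fulton, B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[KP]{KP} A. G. Khovanskii, A. V. Pukhlikov, \emph{A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes}, St. Petersburg Math. J. 4 (1993).

\bibitem[K]{K} K. Kurano, \emph{On Roberts rings}, J. Math. Soc. Japan 53 (2001).

\bibitem[MS]{MS} L. Maxim, J. Sch\"urmann, \emph{Weighted Ehrhart theory via equivariant toric geometry}, arXiv preprint (2024).

\bibitem[MoS]{MoS} D. R. Morrison, G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).

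\bibitem[R]{R} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[Wa]{Wa} J. Warren, \emph{Barycentric coordinates for convex polytopes}, Adv. Comput. Math. 6 (1996).

\bibitem[We]{We} A. Weber, \emph{Equivariant Hirzebruch class for singular varieties}, Selecta Math. 22 (2016).

\bibitem[Wh]{Wh} G. K. White, \emph{Lattice tetrahedra}, Canad. J. Math. 16 (1964).

\end{thebibliography}

\end{document}
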